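\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lip}{\operatorname{Lip}}

\begin{document}

\title{Kneser--Poulsen inequalities for entropy beyond Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropic Kneser--Poulsen theorem of Aishwarya and Li says that contracting a random vector cannot increase the R\'enyi entropies of its sum with Gaussian noise. We extend it to log-concave noises without any symmetry, under an optimal, dimension-free condition linking the Lipschitz constant of the map to the curvature of the noise. In particular, among strongly log-concave noises, the Gaussian gives the least mutual information for every input and the largest error probability for every code. For radially symmetric noise we treat arbitrary contractions. We prove the inequality for all radially nonincreasing noises in the plane, and for an explicit neighbourhood of the Gaussian in every dimension. For these noises, this confirms a suggestion of Aishwarya and Li on channel capacity.
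\end{abstract}

\maketitle

\section{Introduction and main results}

Many inequalities for volume have a counterpart for entropy. In the dictionary that grew out of the work of Costa and Cover \cite{CC}, sets become random vectors, Minkowski sums become independent sums, and the Euclidean ball becomes the standard Gaussian $Z$. This paper concerns the counterpart of the following problem.

\begin{con}[Kneser--Poulsen, \cite{Kn,Po}]\label{con:kp}
Let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ be points of $\R^n$ with $|y_i-y_j|\le |x_i-x_j|$ for all $i,j$. Then, for all $r_1,\dots,r_k\ge0$,
\begin{equation}\label{eq:kp}
\vol\Big(\bigcup_i \ball(y_i,r_i)\Big)\le \vol\Big(\bigcup_i \ball(x_i,r_i)\Big).
\end{equation}
\end{con}

The original formulation has equal radii. Csik\'os \cite{Cs} proved \eqref{eq:kp} for continuous contractions. Bezdek and Connelly \cite{BC} proved it in the plane, and for $k\le n+3$. The last bound has recently been raised to $n+4$ by Wu and Peng \cite{WP}, and to $n+5$ by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}.

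Aishwarya, Alam, Li, Myroshnychenko and Zatarain-Vera proposed an information-theoretic version in terms of the R\'enyi entropies $h_\alpha$.

\begin{ques}[{\cite[Question 1]{AALMZ}}]\label{q:main}
Let $W$ be a radially symmetric log-concave random vector in $\R^n$. Does
\begin{equation}\label{eq:q}
h_\alpha(X+W)\ge h_\alpha(T(X)+W)
\end{equation}
hold for every random vector $X$ and every $1$-Lipschitz map $T:\R^n\to\R^n$?
\end{ques}

When $\alpha=0$ and $W$ is uniform on a ball, this is Conjecture \ref{con:kp} for equal radii. In \cite{AALMZ} the question is answered for $\alpha=2$, and for other orders under restrictions on $X$ and $T$. Aishwarya and Li \cite{AL1} answered it for Gaussian $W$. They deduced that contracting an alphabet cannot increase its capacity on the Gaussian channel, and suggested that the same may be true for every radially symmetric log-concave noise. In \cite{AL2} they treated more general internal energies, again for Gaussian noise, and obtained full majorisation for $n\le2$. They also showed that for $n\ge2$ the mechanism of \cite{AL1}, the nonpositive divergence of a canonical velocity field, is available only for Gaussian noise.

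Here we prove Kneser--Poulsen inequalities for non-Gaussian noise, with no assumption on $X$ and none on $T$ beyond its Lipschitz constant. We do not settle Conjecture \ref{con:kp}, and for $n\ge3$ we answer Question \ref{q:main} only in part.

\subsubsection*{Some notation and definitions}
Summands in a sum of random vectors are independent, and $f_X$ is the density of $X$. We write $\gamma_t$ for the density of $\sqrt t Z$ in the ambient space, and $\gamma=\gamma_1$. The Euclidean norm is $|\cdot|$.

\begin{definition}
If $X$ has a bounded density $f$, its R\'enyi entropy of order $\alpha\in(0,1)\cup(1,\infty)$ is
\[
h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha .
\]
The limits $\alpha\downarrow0$, $\alpha\downarrow1$ and $\alpha\to\infty$ give $h_0(X)=\log\vol\{f>0\}$, $h_1(X)=-\int f\log f$ and $h_\infty(X)=-\log\|f\|_\infty$. The value $+\infty$ is allowed.
\end{definition}

The difference $h_1(X+W)-h_1(W)$ is the mutual information $I(X;X+W)$.

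\begin{definition}
Let $W$ have density $e^{-V}$, where $V:\R^n\to(-\infty,\infty]$ is convex, and let $\kappa,K>0$. We call $W$, or its density, \emph{$\kappa$-strongly log-concave} if $V-\frac\kappa2|\cdot|^2$ is convex. We call it \emph{$K$-log-smooth} if $V$ is finite and $\frac K2|\cdot|^2-V$ is convex.
\end{definition}

For smooth $V$, these conditions read $\nabla^2V\succeq\kappa I$ and $0\preceq\nabla^2V\preceq KI$, respectively.

\begin{definition}
A continuous function $\Psi:[0,\infty)^k\to\R$ is \emph{admissible} if, for all $a,b$ and all $\lambda\ge0$,
\[
\Psi(\lambda a)=\lambda\Psi(a),\qquad \Psi(a\vee b)+\Psi(a\wedge b)\le\Psi(a)+\Psi(b).
\]
Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. For a density $f$ on $\R^n$ and a tuple $\mathbf x=(x_1,\dots,x_k)$ of points in $\R^n$, put
\[
\Psi[f;\mathbf x]=\int_{\R^n}\Psi\big(f(x-x_1),\dots,f(x-x_k)\big)\dd x .
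\]
\end{definition}

\subsection{The main results}
Our first theorem allows the noise, and also the dimension, to differ on the two sides.

\begin{thm}\label{thm:main}
Let $W$ be $\kappa$-strongly log-concave in $\R^n$, and let $W'$ be $K$-log-smooth in $\R^m$. Let $T:\R^n\to\R^m$ satisfy $K\lip(T)^2\le\kappa$. Then, for every $\R^n$-valued random vector $X$ and every $\alpha\in(0,\infty]$,
\[
h_\alpha(X+W)-h_\alpha(W)\ \ge\ h_\alpha(T(X)+W')-h_\alpha(W').
\]
In particular, if $W$ has density $e^{-V}$ with $\kappa I\preceq\nabla^2V\preceq KI$, then \eqref{eq:q} holds whenever $\lip(T)\le\sqrt{\kappa/K}$.
\end{thm}

Taking $W=W'=\sqrt sZ$ recovers the main theorem of \cite{AL1}, with a different proof.

\begin{rem}
For $n\ge2$ the threshold $\sqrt{\kappa/K}$ is optimal. Let $W$ be Gaussian with covariance $\operatorname{diag}(1/\kappa,1/K,\dots,1/K)$, let $X=Z_1e_1$, and let $T(x)=L\langle x,e_1\rangle e_2$. With $W'=W$, the two sides are $\frac12\log(1+\kappa)$ and $\frac12\log(1+KL^2)$ for every $\alpha$.
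\end{rem}

Theorem \ref{thm:main} is a consequence of a more general comparison.

\begin{thm}\label{thm:psi}
Let $f$ be a $\kappa$-strongly log-concave density on $\R^n$, and $g$ a $K$-log-smooth density on $\R^m$. Suppose $x_1,\dots,x_k\in\R^n$ and $y_1,\dots,y_k\in\R^m$ satisfy $K|y_i-y_j|^2\le\kappa|x_i-x_j|^2$ for all $i,j$. Then
\[
\Psi[f;\mathbf x]\ge\Psi[g;\mathbf y]\qquad\text{for every admissible }\Psi .
\]
\end{thm}

Suppose that $X$ equals $x_i$ with probability $\mu_i$. The function $\Psi(a)=\max_i\mu_ia_i$ is admissible, and $\Psi[f_W;\mathbf x]$ is the largest probability of recovering $X$ from $X+W$. So the two theorems have content even when nothing is contracted.

\begin{cor}\label{cor:worst}
Fix a finite code in $\R^n$ and a prior on it. Among all $1$-strongly log-concave additive noises, the standard Gaussian minimises the mutual information and maximises the optimal probability of decoding error. Among all $1$-log-smooth noises, it maximises the former and minimises the latter.
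\end{cor}

\begin{rem}
The first assertion does not come from adding further noise: by Cram\'er's theorem, $Z$ has no non-Gaussian independent summand. Its hypothesis is that of Caffarelli's contraction theorem \cite{Ca}, which writes $W$ as a $1$-Lipschitz image of $Z$. However, that map does not commute with translations, and we do not use it.
\end{rem}

We now turn to a single radially symmetric noise and arbitrary $1$-Lipschitz maps. Theorem \ref{thm:main} covers this situation only for the Gaussian. The next result shows that, despite the rigidity found in \cite{AL2}, the inequality itself does not single out the Gaussian in any dimension.

\begin{thm}\label{thm:radial}
Let $\alpha\in(0,\infty]$ and $\varepsilon=\min(\alpha,1)/(4n)$. Let $W$ have density $e^{-|x|^2/2}\,b(|x|^2/2)$ on $\R^n$, where $b:[0,\infty)\to(0,\infty)$ is smooth and
\begin{equation}\label{eq:b}
|b^{(j)}|\le\varepsilon^j\,b\qquad\text{for }1\le j\le\lceil n/2\rceil+1 .
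\end{equation}
Then \eqref{eq:q} holds for every $X$ and every $1$-Lipschitz map $T:\R^n\to\R^n$.
\end{thm}

Condition \eqref{eq:b} is perturbative. Nevertheless, every bounded radially symmetric noise satisfies it, up to scaling, after running the heat flow for a time that does not depend on the dimension.

\begin{cor}\label{cor:heat}
Let $W_0$ be radially symmetric in $\R^n$ with $|W_0|\le R$, where $R>0$, and let $W=W_0+\sqrt sZ$. If $s\ge4R^2/\min(\alpha,1)$, then \eqref{eq:q} holds for every $X$ and every $1$-Lipschitz map $T:\R^n\to\R^n$.
\end{cor}

In the plane, the same argument answers Question \ref{q:main} completely. It also extends the Gaussian majorisation theorem of \cite{AL2}.

\begin{thm}\label{thm:plane}
Let $n\le2$, and let $W$ have a bounded, radially symmetric, radially nonincreasing density on $\R^n$. For every $X$, every $1$-Lipschitz map $T:\R^n\to\R^n$ and every $c>0$,
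\begin{equation}\label{eq:maj}
\int(f_{X+W}-c)_+\le\int(f_{T(X)+W}-c)_+ .
\end{equation}
Consequently, \eqref{eq:q} holds for all $\alpha\in[0,\infty]$.
\end{thm}

Lastly, for $\alpha\le2$ the entropic question is no harder than the geometric one.

\begin{prop}\label{prop:kp}
Suppose that $\mathbf x$ and $\mathbf y=(T(x_1),\dots,T(x_k))$ satisfy \eqref{eq:kp} for all radii. Then \eqref{eq:q} holds for every $X$ with values in $\{x_1,\dots,x_k\}$, every $\alpha\in[0,2]$, and every $W$ with a bounded, radially symmetric, radially nonincreasing density.
\end{prop}

The capacity of a finite alphabet under the noise $W$ is the supremum of $I(X;X+W)$ over all $X$ with values in that alphabet. Hence contraction cannot increase capacity, as suggested in \cite{AL1}, for the noises of Theorem \ref{thm:radial} and Corollary \ref{cor:heat} with $\alpha=1$. The same holds for every radially symmetric log-concave noise if $n\le2$ or, by \cite{ABPR}, if the alphabet has at most $n+5$ letters.

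\subsection{Plan of proof of the main results}
To prove Theorem \ref{thm:psi}, we observe the label $i$ through two channels at once. The first outputs $x_i+W+\sqrt tZ$ and becomes useless as $t\to\infty$. The second is a Gaussian channel with input $y_i$, whose signal-to-noise ratio $t/(1+t)$ rises from $0$ to $1$. Proposition \ref{prop:two} expresses the loss in the first channel and the gain in the second as sums over pairs of labels with the same nonnegative weights. Proposition \ref{prop:hess} compares the two sums term by term. The computation is modelled on Kahane's proof of Gaussian comparison inequalities \cite{Ka} and on interpolation with a Gaussian side channel, as in \cite{BM}. The use of Hessian bounds along a diffusion follows Kim and Milman \cite{KM}.

Theorems \ref{thm:radial} and \ref{thm:plane} rest on Proposition \ref{prop:lift}. This is a smooth version of Csik\'os's variation formula \cite{Cs}, combined with the motion in $\R^{2n}$ and the differentiation in the squared radii used by Bezdek and Connelly \cite{BC}. Higher derivatives of this kind appear in the work of Gorbovickis \cite{Go} and, as iterated pressures, in \cite{AL2}. They replace the tensorisation step of \cite{AL1}, which is special to the Gaussian.

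\section{Preparation: two interpolations}\label{sec:prep}

For a log-concave density $f$ and $t>0$, write $f_t=f*\gamma_t=e^{-V_t}$. Recall that $f(x)\le Ce^{-c|x|}$ for some $C,c>0$. The same is true of $f_t$, locally uniformly in $t$. The following bounds are standard.

\begin{prop}\label{prop:hess}
For every log-concave $f$, we have $0\preceq\nabla^2V_t\preceq I/t$. If $f$ is $1$-strongly log-concave, then $\nabla^2V_t\succeq I/(1+t)$. If $f$ is $1$-log-smooth, then $\nabla^2V_t\preceq I/(1+t)$.
\end{prop}

\begin{proof}
Marginals of log-concave functions are log-concave \cite{Pr}, so $V_t$ is convex. The function $e^{|x|^2/2t}f_t(x)$ is a Laplace transform, hence log-convex. This gives the first assertion. For the others, write $f=e^{\varphi}\gamma$. Completing the square gives
\[
f_t(x)=\gamma_{1+t}(x)\;\E\exp\varphi\Big(\frac{x}{1+t}+\sqrt{\frac t{1+t}}\,Z\Big).
\]
If $\varphi$ is concave, the expectation is log-concave in $x$ by \cite{Pr}. If $\varphi$ is convex, it is log-convex by H\"older's inequality.
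\end{proof}

An admissible $\Psi$ can be approximated uniformly on the simplex by Lipschitz functions. By homogeneity, for each $\eta>0$ there is therefore a constant $C_\eta$ with
\begin{equation}\label{eq:cont}
|\Psi(a)-\Psi(b)|\le\eta\sum_i(a_i+b_i)+C_\eta\sum_i|a_i-b_i| .
\end{equation}

It is convenient to use logarithmic coordinates. Put $\Phi(u)=\Psi(e^{u_1},\dots,e^{u_k})$, and denote partial derivatives by subscripts. Call an admissible $\Psi$ \emph{regular} if $\Phi$ is smooth and each of its partial derivatives is bounded in absolute value by a multiple of $\sum_ie^{u_i}$. In this case submodularity gives $\Phi_{ij}\le0$ for $i\ne j$. Homogeneity gives $\sum_j\Phi_j=\Phi$, and hence $\sum_j\Phi_{ij}=\Phi_i$. It follows that, for any vectors $\xi_1,\dots,\xi_k$,
\begin{equation}\label{eq:pair}
\sum_{i,j}\Phi_{ij}\langle\xi_i,\xi_j\rangle-\sum_i\Phi_i|\xi_i|^2=-\sum_{i<j}\Phi_{ij}|\xi_i-\xi_j|^2 .
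\end{equation}

\begin{prop}\label{prop:two}
Let $\Psi$ be regular and let $f$ be a log-concave density on $\R^n$. Let $x_i\in\R^n$ and $y_i\in\R^m$ for $1\le i\le k$. For $t>0$, put $\beta=t/(1+t)$ and
\[
F(t)=\int_{\R^n}\int_{\R^m}\Psi\Big(\big(f_t(x-x_i)\,\gamma(z-\sqrt\beta\,y_i)\big)_{i=1}^k\Big)\dd z\dd x .
\]
Then $F(0+)=\Psi[f;\mathbf x]$ and $F(\infty)=\Psi[\gamma;\mathbf y]$. Moreover, there are functions $w_{ij}(t,x)\ge0$ such that
\begin{equation}\label{eq:F}
F'(t)=\frac12\sum_{i<j}\int w_{ij}\left(\frac{|y_i-y_j|^2}{(1+t)^2}-|\nabla V_t(x-x_i)-\nabla V_t(x-x_j)|^2\right)\dd x .
\end{equation}
\end{prop}

\begin{proof}
As $t\to0$, the $i$-th argument of $\Psi$ tends to $f(x-x_i)\gamma(z)$ in $L^1$. As $t\to\infty$, its $L^1$ distance from $f_t(x)\gamma(z-y_i)$ tends to zero, because
\[
\|f_t(\cdot-x_i)-f_t\|_1\le\|\gamma_t(\cdot-x_i)-\gamma_t\|_1\to0 .
\]
In each case, the factor common to all $i$ can be taken out of $\Psi$ and integrates to one. Both limits now follow from \eqref{eq:cont}.

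For the derivative, define
\[
\Phi^\beta(u)=\E\,\Phi\Big(\big(u_i+\sqrt\beta\,\langle Z,y_i\rangle-\tfrac\beta2|y_i|^2\big)_{i=1}^k\Big).
\]
This is an average of translates of $\Phi$. Thus it satisfies \eqref{eq:pair}, and $\Phi^\beta_{ij}\le0$ for $i\ne j$. It obeys the same derivative bounds as $\Phi$, since the exponential of each shift has mean one. Gaussian integration by parts and \eqref{eq:pair} give
\begin{equation}\label{eq:beta}
\partial_\beta\Phi^\beta=\frac12\sum_{i,j}\Phi^\beta_{ij}\langle y_i,y_j\rangle-\frac12\sum_i\Phi_i^\beta|y_i|^2=-\frac12\sum_{i<j}\Phi^\beta_{ij}|y_i-y_j|^2 .
\end{equation}
Let $\ell_i(t,x)=-V_t(x-x_i)$. By homogeneity, $F(t)=\int\Phi^\beta(\ell(t,x))\dd x$. The heat equation reads $\partial_t\ell_i=\frac12(\Delta\ell_i+|\nabla\ell_i|^2)$. Integrating by parts in $x$ and using \eqref{eq:pair} again, we get
\begin{align*}
\sum_i\int\Phi_i^\beta(\ell)\,\partial_t\ell_i\dd x
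&=\frac12\int\Big(\sum_i\Phi^\beta_i(\ell)|\nabla\ell_i|^2-\sum_{i,j}\Phi^\beta_{ij}(\ell)\langle\nabla\ell_i,\nabla\ell_j\rangle\Big)\dd x\\
&=\frac12\sum_{i<j}\int\Phi^\beta_{ij}(\ell)\,|\nabla\ell_i-\nabla\ell_j|^2\dd x .
\end{align*}
Since $\beta'=(1+t)^{-2}$, this and \eqref{eq:beta} prove \eqref{eq:F} with $w_{ij}=-\Phi^\beta_{ij}(\ell)$.

To justify these steps, let $t$ range over a compact subset of $(0,\infty)$. By Proposition \ref{prop:hess}, $\Delta\ell_i$ is bounded and $|\nabla\ell_i|\le C(1+|x|)$. The derivatives of $\Phi^\beta$ at $\ell$ are bounded by $C\sum_if_t(x-x_i)$, which decays exponentially. So we may differentiate under the integral sign, and there are no boundary terms.
\end{proof}

The second interpolation moves the points and leaves the noise fixed. For functions of $r\in[0,\infty)^k$, write $D=-(\partial_1+\dots+\partial_k)$.

\begin{prop}\label{prop:lift}
Let $d=\lceil n/2\rceil$. Let $H:[0,\infty)^k\to\R$ be smooth, with all partial derivatives of orders $0,\dots,d+1$ bounded in absolute value by $Ce^{-c\min_ir_i}$ for some $C,c>0$. Suppose that
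\begin{equation}\label{eq:crit}
D^{d-1}H_{ij}\ge0\qquad\text{for all }i\ne j .
\end{equation}
If $x_i,y_i\in\R^n$ satisfy $|y_i-y_j|\le|x_i-x_j|$ for all $i,j$, then
\[
\int_{\R^n}H\Big(\big(\tfrac12|x-x_i|^2\big)_{i=1}^k\Big)\dd x\le\int_{\R^n}H\Big(\big(\tfrac12|x-y_i|^2\big)_{i=1}^k\Big)\dd x .
\]
\end{prop}

\begin{proof}
For $0\le l<d$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_{\R^2}(D^{l+1}H)\big(r_1+\tfrac12|v|^2,\dots,r_k+\tfrac12|v|^2\big)\dd v=2\pi\,D^lH(r).
\end{equation}
For $\theta\in[0,\pi/2]$, let $z_i=(\cos\theta\,x_i,\ \sin\theta\,y_i)\in\R^{2n}\subseteq\R^{n+2d}$. Every distance $|z_i-z_j|$ is nonincreasing in $\theta$. Put $G=D^{d-1}H$ and
\[
J(\theta)=\int_{\R^{n+2d}}(DG)\Big(\big(\tfrac12|x-z_i|^2\big)_{i=1}^k\Big)\dd x .
\]
Applying \eqref{eq:polar} $d$ times, we see that $J(0)$ and $J(\pi/2)$ are $(2\pi)^d$ times the two sides of the desired inequality. The decay assumption allows us to differentiate:
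\[
J'(\theta)=\sum_{i,j}\int G_{ij}\,\langle x-z_i,\dot z_i\rangle\dd x .
\]
The gradient in $x$ of $G_i$, evaluated at the same argument, has integral zero. That is, $\sum_j\int G_{ij}\,(x-z_j)\dd x=0$ for each $i$. Taking the inner product with $\dot z_i$ and subtracting, we obtain
\[
J'(\theta)=\sum_{i,j}\langle z_j-z_i,\dot z_i\rangle\int G_{ij}\dd x=-\sum_{i<j}\langle z_i-z_j,\dot z_i-\dot z_j\rangle\int G_{ij}\dd x\ \ge\ 0 .\qedhere
\]
\end{proof}

Finally, we record the passage from finitely many points to general inputs.

\begin{prop}\label{prop:approx}
Let $W,W'$ have densities bounded by $Ce^{-c|x|}$, let $T$ be continuous, and let $\alpha\in(0,1)\cup(1,\infty)$. If
\[
h_\alpha(X+W)-h_\alpha(W)\ge h_\alpha(T(X)+W')-h_\alpha(W')
\]
for every finitely-valued $X$, then the same holds for every $X$.
\end{prop}

\begin{proof}
The inequality compares fixed multiples of $\int(\mu*f_W)^\alpha$ and $\int(T_\#\mu*f_{W'})^\alpha$, where $\mu$ is the law of $X$. Suppose first that $\mu$ has compact support. Approximate it weakly by finitely supported probability measures on the same compact set. The convolutions converge in $L^1$, hence almost everywhere along a subsequence, and they are dominated by $C'e^{-c|x|}$. So both integrals converge.

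For general $\mu$, note that both integrals are homogeneous of degree $\alpha$ in $\mu$. The comparison therefore holds for the restriction of $\mu$ to any ball centred at the origin. Let the radius tend to infinity and use monotone convergence.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
By homogeneity, $\Psi[f;\mathbf x]$ is unchanged when the noise and the points are dilated by a common factor. We may thus assume that $\kappa=K=1$, so that $|y_i-y_j|\le|x_i-x_j|$.

We may also assume that $\Psi$ is regular. Indeed, let $\rho$ be a smooth, compactly supported probability density on $\R^k$. The function
\[
a\mapsto\int\Psi(a_1e^{v_1},\dots,a_ke^{v_k})\rho(v)\dd v
\]
is admissible. It is regular, because in logarithmic coordinates all derivatives can be placed on $\rho$. As the support of $\rho$ shrinks to the origin, it tends to $\Psi$ uniformly on the simplex, so both sides of the desired inequality converge.

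Apply Proposition \ref{prop:two} to $f,\mathbf x,\mathbf y$. By Proposition \ref{prop:hess}, $\nabla^2V_t\succeq I/(1+t)$. Hence
\[
|\nabla V_t(x-x_i)-\nabla V_t(x-x_j)|\ge\frac{|x_i-x_j|}{1+t}\ge\frac{|y_i-y_j|}{1+t}.
\]
By \eqref{eq:F}, $F$ is nonincreasing, and therefore $\Psi[f;\mathbf x]\ge\Psi[\gamma;\mathbf y]$.

Now apply Proposition \ref{prop:two} to $g,\mathbf y,\mathbf y$. This time $0\preceq\nabla^2V_t\preceq I/(1+t)$, so
\[
|\nabla V_t(x-y_i)-\nabla V_t(x-y_j)|\le\frac{|y_i-y_j|}{1+t}.
\]
Thus $F$ is nondecreasing, and $\Psi[g;\mathbf y]\le\Psi[\gamma;\mathbf y]$. The two inequalities together prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The orders $1$ and $\infty$ follow by taking limits, so let $\alpha\in(0,1)\cup(1,\infty)$. By Proposition \ref{prop:approx}, we may assume that $X$ takes the values $x_1,\dots,x_k$ with probabilities $\mu_1,\dots,\mu_k>0$. Put $y_i=T(x_i)$ and
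\[
S(a)=\sum_i\mu_ia_i^{1/\alpha},\qquad \Psi=\frac{S^\alpha}{1-\alpha}.
\]
Then $\Psi$ is continuous and homogeneous of degree one. On the open orthant, $\Psi_{ij}=-\alpha S^{\alpha-2}S_iS_j\le0$ for $i\ne j$. So $\Psi$ is admissible.

The density $f=f_W^\alpha/\int f_W^\alpha$ is $\alpha\kappa$-strongly log-concave, and the density $g=f_{W'}^\alpha/\int f_{W'}^\alpha$ is $\alpha K$-log-smooth. Theorem \ref{thm:psi} gives
\[
\frac1{1-\alpha}\,\frac{\int f_{X+W}^\alpha}{\int f_W^\alpha}=\Psi[f;\mathbf x]\ \ge\ \Psi[g;\mathbf y]=\frac1{1-\alpha}\,\frac{\int f_{T(X)+W'}^\alpha}{\int f_{W'}^\alpha}.
\]
This is the claim, since $u\mapsto e^{(1-\alpha)u}/(1-\alpha)$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
The hypothesis is the same for all $\alpha\ge1$, so we may again take $\alpha\ne1,\infty$. By \eqref{eq:b}, $b(r)\le b(0)e^{\varepsilon r}$. Hence Proposition \ref{prop:approx} reduces the theorem to inputs taking finitely many values $x_i$, with probabilities $\mu_i>0$. Put
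\[
u(r)=\sum_l\mu_le^{-r_l}b(r_l),\qquad H=\frac{u^\alpha}{\alpha(\alpha-1)} .
\]
For this $H$, the conclusion of Proposition \ref{prop:lift} is exactly \eqref{eq:q}. By \eqref{eq:b}, the derivatives of $H$ of order at most $d+1$ are bounded by $Cu^\alpha$, which has the required decay. It remains to verify \eqref{eq:crit}.

Let $q=b-b'$, so that $q\ge(1-\varepsilon)b>0$. For $i\ne j$,
\[
H_{ij}(r)=\mu_i\mu_j\,u(r)^{\alpha-2}\,e^{-r_i-r_j}\,q(r_i)\,q(r_j).
\]
If $n\le2$, then $d=1$ and we are done. So let $n\ge3$, and put $p=d-1\le n/2$. Fix $r$, and shift all its coordinates by $s\ge0$. Then
\[
\frac{H_{ij}(r_1+s,\dots,r_k+s)}{H_{ij}(r)}=e^{-\alpha s}A(s),\qquad A=B^{\alpha-2}Q_iQ_j,
\]
where
\[
B(s)=\frac{\sum_l\mu_le^{-r_l}b(r_l+s)}{u(r)},\qquad Q_i(s)=\frac{q(r_i+s)}{q(r_i)} .
\]
Let $a_l=A^{(l)}(0)/l!$, so that $a_0=1$. By the Leibniz rule and the bound $\binom pl\,l!\le p^l$,
\begin{equation}\label{eq:leib}
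\frac{D^pH_{ij}(r)}{H_{ij}(r)}=\sum_{l=0}^p\binom pl\alpha^{p-l}(-1)^l\,l!\,a_l\ \ge\ \alpha^p\Big(1-\sum_{l=1}^p|a_l|\Big(\frac p\alpha\Big)^l\Big).
\end{equation}

We estimate the last sum by a majorant series. The functions $B,Q_i,Q_j$ equal $1$ at $s=0$. Since $\varepsilon\le1/12$, condition \eqref{eq:b} gives, for $1\le l\le p$,
\[
|B^{(l)}(0)|\le\varepsilon^l,\qquad |Q_i^{(l)}(0)|\le\frac{1+\varepsilon}{1-\varepsilon}\,\varepsilon^l\le\frac65\,\varepsilon^l ,
\]
and likewise for $Q_j$. Moreover, the Taylor coefficients of $(1+w)^{\alpha-2}$ are bounded in absolute value by those of $(1-w)^{-|\alpha-2|}$. Hence, for $l\le p$, $|a_l|$ is at most the $l$-th Taylor coefficient of
\[
M(s)=(2-e^{\varepsilon s})^{-|\alpha-2|}\Big(1+\frac65(e^{\varepsilon s}-1)\Big)^2 .
\]
This series has nonnegative coefficients and converges for $\varepsilon|s|<\log2$.

Set $\tau=\varepsilon p/\alpha\le\min(\alpha,1)/(8\alpha)$. Then $\tau\le1/8$ and $|\alpha-2|\tau\le1/4$. The number $\delta=e^\tau-1$ satisfies $\delta\le1.1\tau\le0.14$, and so $\delta/(1-\delta)\le1.3\tau$. Therefore
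\[
\log M(p/\alpha)\le|\alpha-2|\frac\delta{1-\delta}+\frac{12}5\delta\le0.325+0.336<\log2 .
\]
Thus the last sum in \eqref{eq:leib} is at most $M(p/\alpha)-1<1$. This proves \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heat}]
By scaling, we may assume that $s=1$. Then $R^2/n\le\varepsilon$, with $\varepsilon$ as in Theorem \ref{thm:radial}, and
\[
f_W(x)=\gamma(x)\,\E\big[e^{-|W_0|^2/2}e^{\langle x,W_0\rangle}\big].
\]
Put $r=|x|^2/2$. The average of $e^{\langle x,w\rangle}$ over the sphere $|w|=\varrho$ is
\[
b_\varrho(r)=\sum_{l\ge0}\frac{(\varrho^2r/2)^l}{l!\,(n/2)_l},
\]
where $(a)_l=a(a+1)\cdots(a+l-1)$. Since $(n/2)_{l+j}\ge(n/2)^j(n/2)_l$, termwise differentiation gives $0\le b_\varrho^{(j)}\le(\varrho^2/n)^j\,b_\varrho$. The function $b$ associated with $W$ is a positive mixture of the $b_\varrho$ with $\varrho\le R$. So it satisfies \eqref{eq:b}.
\end{proof}

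\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose first that $X$ is finitely-valued, with probabilities $\mu_l$, and that $f_W(x)=g(|x|^2/2)$ for a smooth, compactly supported, nonincreasing function $g$ on $[0,\infty)$. Let $U$ be smooth and convex with $U(0)=0$. Put $u(r)=\sum_l\mu_lg(r_l)$ and $H=U\circ u$. For $i\ne j$,
\[
H_{ij}=U''(u)\,\mu_i\mu_j\,g'(r_i)g'(r_j)\ge0 .
\]
Since $d=1$, Proposition \ref{prop:lift} gives $\int U(f_{X+W})\le\int U(f_{T(X)+W})$. Let $U(u)$ tend to $(u-c)_+$, with $0\le U(u)\le u$. Dominated convergence yields \eqref{eq:maj}.

Both sides of \eqref{eq:maj} are continuous under $L^1$ convergence of $f_W$ and under weak convergence of the law of $X$. So \eqref{eq:maj} holds in general. The entropy inequalities follow from the identities
\begin{align*}
u^\alpha&=\alpha(\alpha-1)\int_0^\infty(u-c)_+\,c^{\alpha-2}\dd c &&(\alpha>1),\\
u^\alpha&=\alpha(1-\alpha)\int_0^\infty\big(u-(u-c)_+\big)\,c^{\alpha-2}\dd c &&(0<\alpha<1),
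\end{align*}
and, for $\alpha=0,1,\infty$, by taking limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kp}]
Write $f_W(x)=\varphi(|x|)$ with $\varphi$ nonincreasing and right-continuous, and let $X$ equal $x_i$ with probability $\mu_i$. Fix $\lambda>0$. Choose independent random radii $R_i\ge0$ with
\[
\mathbb P(R_i\le r)=e^{-\lambda\mu_i\varphi(r)}\qquad(r\ge0).
\]
A point $x$ lies in none of the open balls with centres $x_i$ and radii $R_i$ with probability $e^{-\lambda f_{X+W}(x)}$. By Fubini's theorem and \eqref{eq:kp},
\begin{align*}
\int\big(1-e^{-\lambda f_{X+W}}\big)&=\E\vol\Big(\bigcup_i\ball(x_i,R_i)\Big)\\
&\ge\E\vol\Big(\bigcup_i\ball(y_i,R_i)\Big)=\int\big(1-e^{-\lambda f_{T(X)+W}}\big).
\end{align*}
For $0<\alpha<1$, the function $u^\alpha$ is a positive multiple of $\int_0^\infty(1-e^{-\lambda u})\lambda^{-1-\alpha}\dd\lambda$. For $1<\alpha<2$, it is a positive multiple of $\int_0^\infty(\lambda u-1+e^{-\lambda u})\lambda^{-1-\alpha}\dd\lambda$. Both densities have integral one, so \eqref{eq:q} follows in these two ranges. The orders $0$, $1$ and $2$ are obtained as limits.
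\end{proof}

\end{document}
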